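\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\renewcommand{\thesection}{\S\arabic{section}}
\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\begin{center}
{\Large\textbf{A SHORT PROOF OF THE CLASSIFICATION OF\\[2pt]
QUASI-REGULAR POISSON THREEFOLDS}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

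Let $X$ be a smooth complex projective threefold. A \emph{Poisson structure}
on $X$ is a bivector $\sigma\in H^0(X,\wedge^2\cT_X)$ whose bracket
$\{f,g\}=\sigma(df,dg)$ satisfies the Jacobi identity. We call it
\emph{regular} if $\sigma$ has no zero, and \emph{quasi-regular} if $\sigma$
has finitely many zeros. The basic regular example is the product of a curve
with a symplectic surface. The purpose of this note is to give a short proof
of the following theorem of S.~Druel (\cite{Dr}).

\begin{theorem}\label{main}
A smooth projective threefold $X$ carries a quasi-regular Poisson structure if
and only if it is of one of the following types:
\begin{enumerate}
\item[(1)] an abelian variety;
\item[(2)] a flat $\PP^1$-bundle over an abelian surface;
\item[(3)] $(C\times A)/G$, with $C$ a curve, $A$ an abelian surface and
$G\subset\Aut(C)$ a finite group acting freely on the product by
$$g.(c,a)=(g.c,\ t_g(c)+u_g(a)),$$
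where $t_g:C\to A$ is a morphism and $u_g$ is a symplectic group automorphism
of $A$;
\item[(4)] $(C\times S)/G$, with $C$ a curve, $S$ a $K3$ surface and $G$ a
finite group acting diagonally, freely on $C$ and symplectically on $S$.
\end{enumerate}
Moreover, every quasi-regular Poisson structure on $X$ is regular, and in (3)
the presentation can be chosen so that the $t_g$ are constant.
\end{theorem}

In \cite{Dr} the translation part in (3) is written $t_g(c,a)$. It has to be
read as independent of $a$ (Remark \ref{reading}).

The proof in \cite{Dr} uses Mori's classification of extremal contractions,
the abundance theorem, results of Kawamata, Fujita, Koll\'ar and Umezu on
fibrations and their fibres, and moduli of $K3$ surfaces. Foliation theory has
since provided another route. Druel, Pereira, Pym and Touzet, building on
\cite{T} and \cite{LPT}, show by Hodge theory that $\sigma$ is regular and
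that its symplectic foliation has a complement in $\cT_X$ (\cite{DPPT2}
prop.~3.15 and 3.18). One can then apply Touzet's classification (\cite{T}),
which relies on the uniformization results of \cite{BPT} and on theorems of
Yau, Cheeger--Gromoll and Auslander. One can also apply \cite{DPPT2} thm.~1.1
and 1.2, which rely on the theory of numerically flat bundles and on
algebraicity criteria for leaves. These results are more general than
Theorem \ref{main}.

From that route we keep only the Hodge-theoretic splitting, and we prove the
case we need in \S1. What is new is the way the classification is deduced from
it. Call $X$ \emph{minimal} if $K_X$ is nef, and let $r$ be the rank of
$$\sigma^\sharp:H^0(X,\Omega^1_X)\longrightarrow H^0(X,\cT_X),
\qquad \eta\longmapsto\sigma(\eta,\cdot).$$
If $X$ is not minimal (\S2), we reparametrize a rational curve independently
in the two directions of the splitting. This shows that a $K_X$-negative
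rational curve of least degree is a leaf of the complementary foliation. If
$X$ is minimal and $r>0$ (\S3), an abelian variety of dimension at least two
acts on $X$. If $X$ is minimal and $r=0$ (\S4), the Albanese map fibres $X$ by
symplectic leaves, and a single construction trivializes the fibration for
$K3$ and abelian leaves alike.

We use no extremal contraction, no abundance, no Ricci-flat metric and no
algebraicity criterion. Apart from textbook material, the proof needs three
classical tools, each stated where it is used: Mori's bend-and-break,
Bogomolov's theorems on surfaces, and the Nishi--Matsumura theorem.

\section{Properties}

We begin with the easy implication of Theorem \ref{main}.

\begin{proposition}\label{converse}
Every variety of type (1)--(4) carries a regular Poisson structure.
\end{proposition}

\begin{proof}
Such a variety is a free quotient of a product $Z\times Y$, with $Z$ a Riemann
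surface and $Y$ a symplectic surface. In (1) take $\CC\times\CC^2$, and in (2)
take $\PP^1\times\CC^2$. In all four cases the group permutes the slices
$\{z\}\times Y$ by symplectic isomorphisms. The inverse of the symplectic form
along the slices is therefore an invariant Poisson bivector without zeros, and
it descends.
\end{proof}

\begin{remark}\label{reading}
If $t_g$ could depend on $a$, the condition on $u_g$ would be empty and the
proposition would fail. Let $C$ have genus $3$ and a free involution $j$, and
let $E$ be an elliptic curve. The only bivectors on $C\times E\times E$ are
the multiples of $\partial_x\wedge\partial_y$. So the quotient by
$(c,x,y)\mapsto(jc,x,-y)$ has no nonzero bivector.
\end{remark}

From now on $\sigma$ is a quasi-regular Poisson structure on $X$, and $H$ is
an ample line bundle. Contraction with $\sigma$ gives maps
$$\iota:K_X=\Omega^3_X\longrightarrow\Omega^1_X
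\qquad\text{and}\qquad
\iota_*:H^1(X,K_X)\longrightarrow H^1(X,\Omega^1_X).$$
The second part of the next lemma is Bott's vanishing argument (\cite{BB};
compare \cite{Dr} prop.~1.3).

\begin{lemma}\label{bott}
(1) The sequence
$0\to K_X\xrightarrow{\iota}\Omega^1_X\xrightarrow{\sigma^\sharp}\cT_X$ is
exact.

(2) The class $c_1(X)$ lies in the image of $\iota_*$.
\end{lemma}

\begin{proof}
Let $\mu$ be a local generator of $K_X$ and put $\alpha=\iota(\mu)$. The zeros
of $\alpha$ are isolated, so at each of them its three coefficients form a
regular sequence. Hence the Koszul complex
$$0\longrightarrow\cO\xrightarrow{\ \alpha\ }\Omega^1
\xrightarrow{\alpha\wedge}\Omega^2\xrightarrow{\alpha\wedge}\Omega^3$$
is exact. Since $i_{\sigma^\sharp\eta}\,\mu=\alpha\wedge\eta$, this proves (1).

The Jacobi identity reads $\alpha\wedge d\alpha=0$. We can therefore cover $X$
by open sets with generators $\mu_i$ and holomorphic $1$-forms $\beta_i$ such
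that $d\alpha_i=\beta_i\wedge\alpha_i$. Write $\mu_i=g_{ij}\mu_j$.
Differentiating $\alpha_i=g_{ij}\alpha_j$ gives
$$(d\log g_{ij}+\beta_j-\beta_i)\wedge\alpha_i=0 .$$
So the cocycle $(d\log g_{ij})$, which represents a nonzero multiple of
$c_1(X)$, is cohomologous to a cocycle with values in $\iota(K_X)$.
\end{proof}

The following is a variant of \cite{DPPT2} lemma 3.17.

\begin{proposition}\label{form}
If $\iota_*\neq0$, in particular if $c_1(X)\neq0$ in $H^2(X,\CC)$, then there
is a holomorphic $2$-form $\omega$ on $X$ with $\omega(\sigma)=1$.
\end{proposition}

\begin{proof}
Let $c\neq0$ be in the image of $\iota_*$. There is a K\"ahler form $h$ with
$c\cdot h^2\neq0$. Otherwise, differentiating in $h$ would give
$c\cdot h\cdot h'=0$ for all $h'\in H^{1,1}(X)$, hence $c\cdot h=0$, contrary
to the hard Lefschetz theorem. By the same theorem
$H^{3,1}(X)=h\wedge H^{2,0}(X)$, so $c=\iota_*[\omega\wedge h]$ for some
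holomorphic $2$-form $\omega$.

At a given point, choose coordinates in which
$h=i\sum dz_k\wedge d\bar z_k$ and $\sigma$ is a multiple of
$\partial_1\wedge\partial_2$. Applying $\iota$ to the holomorphic factor of
$\omega\wedge h$ gives a form
$$\iota(\omega\wedge h)=i\,dz_3\wedge
\bigl(a_1\,d\bar z_1+a_2\,d\bar z_2+\omega(\sigma)\,d\bar z_3\bigr),$$
whose product with $h^2$ is $\frac13\,\omega(\sigma)\,h^3$. The holomorphic
function $\omega(\sigma)$ is constant, so
$$\omega(\sigma)\int_Xh^3=3\,c\cdot h^2\neq0 .$$
It remains to rescale $\omega$.
\end{proof}

\begin{notation}\label{split}
Suppose that such a form $\omega$ is given. It is closed, because $X$ is
projective. The bivector $\sigma$ has no zero, so
$\cF=\operatorname{Im}\sigma^\sharp$ is an integrable subbundle of rank $2$.
Its determinant is trivialized by $\sigma$, and its annihilator is
$\iota(K_X)$. The form $\omega$ is nondegenerate on $\cF$. Putting
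$\cL=\ker\omega$, we get
$$\cT_X=\cF\oplus\cL,\qquad \det\cF\cong\cO_X,\qquad \cL\cong K_X^{-1}.$$
Having rank one, $\cL$ is integrable too. Local first integrals of $\cL$ and
$\cF$ give charts with values in $\CC^2\times\CC$ in which $\cF$ and $\cL$ are
tangent to the two factors. We call them \emph{product charts}. Their
transition maps act separately on the two factors.
\end{notation}

\section{Case where $X$ is not minimal}

Here $c_1(X)\neq0$, so Notation \ref{split} applies. We use Mori's
bend-and-break in the following two forms.
\begin{enumerate}
\item[(M1)] If $K_X$ is not nef, then $X$ contains a rational curve $\Gamma$
with $K_X\cdot\Gamma<0$ (\cite{Mo} thm.~1.4).
\item[(M2)] Let $\nu:\PP^1\to X$ be nonconstant. If the space of morphisms
$\PP^1\to X$ that agree with $\nu$ at $0$ and $\infty$ has dimension at least
$2$ at $\nu$, then $\nu_*\PP^1$ is numerically equivalent to a sum of at least
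two rational curves, not necessarily distinct (\cite{De} prop.~3.2).
\end{enumerate}
Rational curves on manifolds with split tangent bundle were studied in
\cite{CP} and \cite{H}. The next lemma could be deduced from the algebraicity
theorem of \cite{BM}, but product charts give a direct proof.

\begin{lemma}\label{leaf}
Some leaf of $\cL$ is a smooth rational curve.
\end{lemma}

\begin{proof}
By (M1), we can choose a rational curve $\Gamma$ with $K_X\cdot\Gamma<0$ and
with $H\cdot\Gamma$ minimal among such curves. Let $\nu:\PP^1\to X$ be its
normalization. In a product chart write $\nu=(\nu_1,\nu_2)$, and for
$\lambda=(\lambda_1,\lambda_2)$ near $(1,1)$ put
$$\nu_\lambda(s)=\bigl(\nu_1(\lambda_1s),\ \nu_2(\lambda_2s)\bigr).$$
The germ of this map at a point of $\{(1,1)\}\times\PP^1$ does not depend on
the product chart. As $\PP^1$ is compact, we obtain a holomorphic family of
morphisms $\nu_\lambda:\PP^1\to X$, all agreeing with $\nu$ at $0$ and
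$\infty$.

The two partial derivatives of the family at $(1,1)$ are the components of
$d\nu(s\partial_s)$ in $\nu^*\cF$ and $\nu^*\cL$. If both are nonzero, they
are linearly independent, and (M2) applies. One of the resulting rational
curves is $K_X$-negative and has smaller degree than $\Gamma$, which is
impossible. Hence $\Gamma$ is tangent to $\cF$ or to $\cL$.

If it is tangent to $\cF$, the composite
$\nu^*K_X\to\nu^*\Omega^1_X\to\Omega^1_{\PP^1}$ is zero. Lemma \ref{bott}(2)
then gives $K_X\cdot\Gamma=0$, a contradiction. So $\Gamma$ is tangent to the
regular foliation $\cL$. It is therefore a leaf, and in particular smooth.
\end{proof}

The passage from one leaf to all leaves is a case of Reeb stability (compare
\cite{T} and \cite{H} cor.~2.11). We include the argument.

\begin{theorem}\label{nonmin}
If $X$ is not minimal, then $\sigma$ is regular, and $X$ is either a flat
$\PP^1$-bundle over an abelian surface or the product of $\PP^1$ with a $K3$
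surface.
\end{theorem}

\begin{proof}
Let $\ell\cong\PP^1$ be a leaf of $\cL$. Then $\cL\cdot\ell=2$. The normal
bundle of a leaf is flat, so that of $\ell$ is trivial. The Hilbert scheme of
$X$ is thus smooth of dimension $2$ at $[\ell]$.

Let $S$ be its component through the leaf of Lemma \ref{leaf}. A general
member of $S$ is a smooth rational curve with trivial normal bundle, on which
$\cL$ has degree $2$. The map from $\cL$ to this normal bundle must vanish, so
the curve is a leaf. By specialization, every member $Z$ of $S$ is supported
on rational curves tangent to $\cL$, that is, on rational leaves. Since
$\cL\cdot Z=2$, the cycle of $Z$ is a single leaf $\ell$ with multiplicity
one. Since $\chi(\cO_Z)=1=\chi(\cO_\ell)$, we have $Z=\ell$.

So $S$ is a smooth projective surface and its universal family is a
$\PP^1$-bundle. Distinct leaves are disjoint, so this family maps injectively,
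hence isomorphically, to $X$. We obtain a $\PP^1$-bundle $\pi:X\to S$ with
$\cT_{X/S}=\cL$. The integrable complement $\cF\cong\pi^*\cT_S$ is a flat
connection on it, so the bundle is defined by a representation
$\pi_1(S)\to\Aut(\PP^1)$. As $\det\cF$ is trivial, so is $K_S$. Thus $S$ is
abelian or $K3$. In the second case $\pi_1(S)=1$ and $X=\PP^1\times S$.
\end{proof}

\section{Case where $X$ is minimal and $r>0$}

The group $A=\Aut^0(X)$ acts on $\Alb(X)$ by translations. The
Nishi--Matsumura theorem says that the kernel of the resulting homomorphism
$A\to\Alb(X)$ is an affine algebraic group (\cite{Ma}; see also \cite{Br}).
An affine group of positive dimension contains $\CC$ or $\CC^*$, whose orbits
would cover $X$ by rational curves. This cannot happen when $K_X$ is nef.
Hence the kernel is finite and $A$ is an abelian variety. Once we know that
$\dim A\geq2$, the classical description of such actions finishes this case.

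\begin{theorem}\label{fields}
If $X$ is minimal and $r>0$, then $\sigma$ is regular, and $X$ is of type (1),
or of type (3) with constant $t_g$ and $u_g=\mathrm{id}$.
\end{theorem}

\begin{proof}
Choose a holomorphic $1$-form $\eta$ with $v=\sigma^\sharp\eta\neq0$. The
field $v$ induces a nonzero constant field on $\Alb(X)$. So there is a
holomorphic $1$-form $\eta'$ such that $\sigma(\eta,\eta')=\eta'(v)$ is a
nonzero constant. It follows that $\sigma$ has no zero, and that
$\sigma^\sharp\eta$ and $\sigma^\sharp\eta'$ are linearly independent. Hence
$\dim A\geq2$.

By Poincar\'e's reducibility theorem, $\Alb(X)$ has a quotient $A'$ such that
$A\to A'$ is an isogeny. The induced morphism $X\to A'$ is $A$-equivariant, so
it is smooth and its fibres are complementary to the orbits. Let $C$ be a
connected component of a fibre and let $G\subset A$ be its stabilizer, which
is finite. The map
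$$C\times A\longrightarrow X,\qquad (c,a)\longmapsto a.c$$
is \'etale, hence surjective. Its fibres are the orbits of the free action
$g.(c,a)=(g.c,\,a-g)$ of $G$. An element of $G$ acting trivially on $C$ acts
trivially on $A.C=X$, so $G\subset\Aut(C)$. If $\dim A=3$, then $C$ is a point
and $X\cong A$. If $\dim A=2$, then $X$ is of type (3).
\end{proof}

\section{Case where $X$ is minimal and $r=0$}

We use two theorems of Bogomolov on a smooth projective surface $Y$
(\cite{Bo}; see also \cite{R}).
\begin{enumerate}
\item[(B1)] A vector bundle of rank $2$ on $Y$ with trivial determinant and
$c_2<0$ has an invertible subsheaf which is big.
\item[(B2)] No invertible subsheaf of $\Omega^1_Y$ is big.
\end{enumerate}
The next lemma also follows from Miyaoka's inequality $K_X\cdot c_2(X)\geq0$
(\cite{Mi}). The splitting reduces the case we need to the two statements
above. For $\kappa(X)=0$, the use of $\chi(\cO_X)$ already appears in
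\cite{Dr} prop.~3.2.

\begin{lemma}\label{irregular}
There is a nonzero holomorphic $1$-form on $X$.
\end{lemma}

\begin{proof}
Suppose not. Then $h^0(K_X)=0$ by Lemma \ref{bott}(1), and Riemann--Roch gives
$$-K_X\cdot c_2(X)=24\,\chi(\cO_X)=24\,\bigl(1+h^2(\cO_X)\bigr)>0 .$$
In particular $c_1(X)\neq0$. So Notation \ref{split} applies, and
$c_2(X)=c_2(\cF)$. For large $n$, the ample class $nK_X+H$ has negative
product with $c_2(\cF)$. Let $Y$ be a general member of a very ample multiple
of this class. By (B1), $\cF_{|Y}$ has a big invertible subsheaf. The map
$$\cF_{|Y}\longrightarrow\Omega^1_Y,\qquad v\longmapsto(i_v\omega)_{|Y}$$
is an isomorphism wherever $Y$ is transverse to $\cL$, which is the case at a
general point of $Y$. It is therefore injective, contradicting (B2).
\end{proof}

\begin{proposition}\label{fibration}
There are a holomorphic $2$-form $\omega$ with $\omega(\sigma)=1$ and a
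morphism $f:X\to B$ onto a smooth curve, with connected fibres, such that $df$
vanishes on $\cF$.
\end{proposition}

\begin{proof}
Since $r=0$, Lemma \ref{bott}(1) shows that every holomorphic $1$-form on $X$
can be written $\eta=\iota(\mu)$ with $\mu\in H^0(X,K_X)$. Take $\eta\neq0$.
The class $\iota_*[\mu\wedge\bar\eta]=[\eta\wedge\bar\eta]$ is nonzero,
because $\int_X i\,\eta\wedge\bar\eta\wedge h^2>0$ for any K\"ahler form $h$.
Proposition \ref{form} provides $\omega$. The Albanese map is nonconstant, and
its differential vanishes on $\cF$ because all holomorphic $1$-forms do. Its
image is thus a curve, and we take for $f$ its Stein factorization.
\end{proof}

We now use $\cL$ as a connection on $f$, as in \cite{DPPT1}. Multiple fibres
are removed by the usual extraction of a root.

\begin{lemma}\label{local}
Let $z$ be a coordinate centred at $b\in B$. There are an integer $m\geq1$, a
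disc $\Delta$, a $K3$ or abelian surface $S_b$ and a local biholomorphism
$\Phi:\Delta\times S_b\to X$, $(t,s)\mapsto\Phi_t(s)$, such that:
\begin{enumerate}
\item[(1)] $z\circ f\circ\Phi=t^m$, and $\Phi_t$ is an isomorphism onto a
fibre of $f$ whenever $t\neq0$ or $m=1$;
\item[(2)] the form $\Phi_t^*\omega$ and the class $\Phi_t^*H\in\Pic(S_b)$ do
not depend on $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a product chart, $z\circ f$ depends only on the last coordinate. So the
fibre over $b$ has smooth support and, being connected, a single multiplicity
$m$. For a small disc $\Delta$, let $U$ be the normalization of
$$\{(t,x)\in\Delta\times X\ :\ t^m=z(f(x))\}.$$
Near each point of the fibre, $z\circ f$ is the $m$-th power of a submersion.
Hence $U\to X$ is a local biholomorphism and $t:U\to\Delta$ is a proper
submersion. Its fibres over $t\neq0$ are fibres of $f$, so its central fibre
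$S_b$ is connected.

Let $v$ be the lift of $\partial_t$ to $U$ which is tangent to $\cL$. Its flow
identifies $U$ with $\Delta\times S_b$, and this gives a map $\Phi$ satisfying
(1). The flow preserves $\omega$, since $i_v\omega=0$ and $d\omega=0$. The
surface $S_b$ carries the ample bundle $H_0=\Phi_0^*H$ and the symplectic form
$\Phi_0^*\omega$, so it is $K3$ or abelian.

Consider the holomorphic map $\Delta\to\Pic^0(S_b)$,
$t\mapsto\Phi_t^*H\otimes H_0^{-1}$. If $S_b$ is $K3$, it is zero. If $S_b$ is
abelian, lift it to a holomorphic map $a:\Delta\to S_b$ through the isogeny
$x\mapsto\tau_x^*H_0\otimes H_0^{-1}$, where $\tau_x$ is translation by $x$.
Replacing $\Phi_t$ by $\Phi_t\circ\tau_{-a(t)}$ gives $\Phi_t^*H\cong H_0$ and
preserves the other properties.
\end{proof}

It remains to glue these charts. We do so with the standard covering of
isomorphisms attached to an isotrivial polarized family.

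\begin{theorem}\label{isotrivial}
If $X$ is minimal and $r=0$, then $\sigma$ is regular, and $X$ is of type (4),
or of type (3) with constant $t_g$.
\end{theorem}

\begin{proof}
Regularity follows from Proposition \ref{fibration}. Let $B^\circ$ be the set
of regular values of $f$. Each fibre over $B^\circ$, with the restrictions of
$\omega$ and of the class of $H$, forms a triple. By Lemma \ref{local} and the
connectedness of $B^\circ$, all these triples are isomorphic to a single one,
$(S,\omega_S,H_S)$. In that lemma we may then assume, for every $b\in B$, that
$S_b=S$, $\Phi_t^*\omega=\omega_S$ and $\Phi_t^*H\cong H_S$.

Let $G$ be the automorphism group of this triple. It is an affine algebraic
group because $H_S$ is ample. As $S$ is not covered by rational curves, $G$ is
finite.

Let $C^\circ$ be the set of isomorphisms of triples $\varphi$ from $S$ to a
fibre over $B^\circ$. The action $g.\varphi=\varphi\circ g^{-1}$ of $G$ is
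simply transitive on each fibre of $C^\circ\to B^\circ$. Since $G$ is finite,
two holomorphic families of such isomorphisms over the same disc differ by a
constant element of $G$. The families $\Phi_t\circ g$ therefore make $C^\circ$
an unramified covering of $B^\circ$. The evaluation map
$$e:C^\circ\times S\longrightarrow X,\qquad e(\varphi,s)=\varphi(s)$$
is a local biholomorphism, invariant under the diagonal action of $G$.

Complete $C^\circ\to B^\circ$ to a finite morphism $C\to B$, with $C$ smooth.
The action of $G$ extends to $C$ and is transitive on every fibre. Let $c\in C$
lie over a point $b\notin B^\circ$, and take $\Phi$ as in Lemma \ref{local} at
$b$. The map $t\mapsto\Phi_t$ from $\Delta\setminus\{0\}$ to $C^\circ$ lifts
$t\mapsto t^m$, so it extends to a holomorphic map $\gamma:\Delta\to C$. After
composing $\Phi_t$ with an element of $G$, we have $\gamma(0)=c$. For $t\neq0$,
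$$\Phi(t,s)=e(\gamma(t),s).$$
As $\Phi$ is locally injective, $\gamma$ is unramified at $0$. So $t$ is a
coordinate on $C$ at $c$, and $\Phi$ extends $e$ as a local biholomorphism
along $\{c\}\times S$.

Replace $C$ by one of its connected components and $G$ by the stabilizer of
that component. Then $G\subset\Aut(C)$, and $e:C\times S\to X$ is a connected
finite \'etale covering. The group $G$ acts by deck transformations, simply
transitively on a general fibre of $e$. Hence it acts freely, and
$X=(C\times S)/G$.

If $S$ is abelian, each $g\in G$ acts on it by $s\mapsto t_g+u_g(s)$ with
$u_g$ symplectic, so $X$ is of type (3). If $S$ is $K3$, each $g\in G$ has
holomorphic Lefschetz number $2$ on $S$, and so has a fixed point there. As
$G$ acts freely on $C\times S$, it acts freely on $C$, and $X$ is of type (4).
\end{proof}

Proposition \ref{converse} and Theorems \ref{nonmin}, \ref{fields} and
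\ref{isotrivial} together prove Theorem \ref{main}.

\end{document}
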